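\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\bar}{\overline}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\tB}{\mathrm{B}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\tD}{\mathrm{D}}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\cro}{cr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
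\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$k$-vexillary signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signed permutation is $k$-vexillary if its Stanley symmetric function of type B, C, or D is a sum of at most $k$ Schur $P$- or $Q$-functions. We show that, in each type and for every $k$, this property is characterized by avoiding finitely many signed patterns, and that the largest pattern needed has size of order $k$. This extends the pattern criteria of Billey--Lam and Anderson--Fulton, which concern $k=1$, and settles a problem raised by Billey and Pawlowski.
\end{abstract}

\maketitle

\section*{Introduction}

The Stanley symmetric function of a permutation is a sum of Schur functions, and the {\em vexillary} permutations are those for which the sum has one term. They are also the permutations avoiding $[2\;1\;4\;3]$. Billey and Pawlowski showed that this is the first case of a general phenomenon: for each $k$, the permutations whose Stanley function has at most $k$ terms are those which avoid a finite list of patterns \cite{bp}.

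A signed permutation $w$ has Stanley functions of types B, C, and D, with expansions
\[
 H^\tB_w=\sum_\lambda c^\tB_{w,\lambda}P_\lambda,\qquad
 H^\tC_w=\sum_\lambda c^\tC_{w,\lambda}Q_\lambda,\qquad
 H^\tD_w=\sum_\lambda c^\tD_{w,\lambda}P_\lambda
\]
whose coefficients are nonnegative integers \cite{bh}. Having fixed a type, write $\nu(w)=\sum_\lambda c_{w,\lambda}$, and call $w$ {\em $k$-vexillary} if $\nu(w)\leq k$.

The case $k=1$ is well understood. Billey and Lam found the forbidden patterns in each type \cite{bl}. In type B there are nine, and the main theorem of Anderson and Fulton \cite{af} identifies the same class in terms of triples, essential sets, and embeddings in symmetric groups. That class was enumerated by Gao and H\"anni \cite{gh}, and Lambert gave a pattern criterion for the larger class of theta-vexillary elements \cite{lambert}; see \cite{llt} for a survey. For $k>1$, Billey and Pawlowski raised the problem of extending their theorem to types B, C, and D, and reported computer evidence for $k=2$ \cite[\S8]{bp}. Their proof uses Specht modules of diagrams, for which we know no analogue in these types.

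The purpose of this article is to solve the problem in all three types and for all $k$. In place of a Specht module, we use a subvariety $Y_w$ of a Lagrangian or maximal orthogonal Grassmannian, defined in \S\ref{s.varieties}.

\begin{thm*}
There is an absolute constant $\gamma$ such that, in each of the types B, C, and D, for every $k\geq1$ and every signed permutation $w$, the following are equivalent:
\begin{enumerate}
\item $w$ is $k$-vexillary. \label{t.def}

\smallskip

\item The class of $Y_w$ is a sum of at most $k$ Schubert classes. \label{t.geom}

\smallskip

\item Every signed pattern contained in $w$ is $k$-vexillary. \label{t.all}

\smallskip

\item $w$ avoids the signed patterns of size at most $\gamma k$ which are not $k$-vexillary. \label{t.fin}
\end{enumerate}
In each type, and for every $k$, patterns of size greater than $k/4$ are needed.
\end{thm*}

\noindent
The theorem follows from Proposition~\ref{p.class}, Theorem~\ref{t.monotone}, and Theorem~\ref{t.finite}. The second of these says more than \eqref{t.def}~$\Rightarrow$~\eqref{t.all}. If $w$ contains $v$, there is an explicit injective map $\psi$ on strict partitions, with $\lambda\subseteq\psi\lambda$, such that
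\[
 c_{v,\lambda}\leq c_{w,\psi\lambda}\quad\text{for all }\lambda .
\]
In particular, having a multiplicity-free Stanley function is also inherited by patterns.

To each signed permutation we attach a graph, which records the conormal space of $Y_w$. Deleting an entry of $w$ deletes two vertices, and a transversality argument gives the inequality above (\S\ref{s.delete}). Equality holds when both vertices are ``redundant'' (\S\ref{s.redundant}). If all proper patterns in $w$ are $k$-vexillary, then, apart from one configuration in type C, all but $O(k)$ vertices are redundant (\S\ref{s.few}).

Several ideas are adapted from earlier work. The varieties $Y_w$ are isotropic versions of the graph Schubert varieties of Knutson, Lam, and Speyer \cite{kls}; other variants appear in \cite{paw}. Relating Schubert problems on flag varieties of different ranks by deleting an entry goes back to Bergeron and Sottile \cite{bs}. We detect nonzero intersection numbers on tangent spaces, as in \cite{belkale,ps}. Our compressions play the role of the James--Peel moves in \cite{bp}, and Lemma~\ref{l.force} is an isotropic form of the classical reduction in \cite{hp}.

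The order of growth in \eqref{t.fin} is optimal, but we do not determine the best constant, and our proof gives a large one. Does the bound $4k$, which holds in type A \cite{bp}, suffice here as well?

\medskip
\noindent
{\it Notation.}
We work over the complex numbers. The group of signed permutations of size $n$ is $W_n$. A bar denotes a minus sign, so $w(\bar\imath)=\bar{w(i)}$. The number of negative entries among $w(1),\ldots,w(n)$ is $s(w)$, and $s_0$ is the signed permutation exchanging $1$ and $\bar1$. The {\em patterns} in $w$ are obtained by deleting some entries and renumbering the others, keeping their signs and the relative order of their absolute values. The number of parts of a strict partition $\lambda$ is $\ell(\lambda)$.

We take the definition of the Stanley functions from \cite{fk,lam}. In the nil-Coxeter algebra with generators $u_i$, put $h_i=1+xu_i$ and $b(x)=h_{n-1}\cdots h_1h_0h_1\cdots h_{n-1}$. Then $H^\tB_w$ is the coefficient of $u_w$ in $b(x_1)b(x_2)\cdots$. For type C, replace $h_0$ by $h_0^2$, and for type D, replace $h_1h_0h_1$ by $h_1h_{1'}$. Thus $H_w^\tC=2^{s(w)}H_w^\tB$, which means
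\[
 c^\tC_{w,\lambda}=2^{s(w)-\ell(\lambda)}\,c^\tB_{w,\lambda}. \tag{$*$}\label{e.BC}
\]
When $s(w)$ is odd, we set $H^\tD_w=H^\tD_{s_0w}$. By the symmetry of the Dynkin diagram, $H^\tD_w$ is then unchanged when $w$ is multiplied by $s_0$ on either side.

\section{Graphs and shapes}\label{s.graphs}

For $w\in W_n$, let $\Gamma=\Gamma^\tC_w$ be the graph on $\{\pm1,\ldots,\pm n\}$ in which
\[
 i\sim j\quad\text{if and only if}\quad i+j>0\ \text{ and }\ w(i)+w(j)<0 .
\]
The vertex $i$ is \define{looped} if $i\sim i$, that is, if $i>0>w(i)$. A loop contributes $1$ to the degree. Erasing the loops gives $\Gamma_w^\tD$, and replacing each loop by an edge to a new vertex $0$ gives $\Gamma_w^\tB$. In each type, the edges correspond to the inversions of $w$, and we write $\Gamma_w$ when the type is understood.

The looped vertices form a clique. The unlooped ones induce a bipartite graph $\Gamma^+$, with an edge $\bar\imath\sim j$ whenever $0<i<j$ and $w(i)>w(j)>0$. The vertices $z$ and $\bar z$ are never adjacent, and deleting them from the graph corresponds to deleting the entry $w(z)$.

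We will treat two settings together. In the {\em symplectic} setting (type C), graphs may have loops, and $\sS(L)=\mathrm{Sym}^2L$. In the {\em orthogonal} setting (types B and D), graphs are simple, and $\sS(L)=\bigwedge^2L$.

A \define{threshold graph} is a graph $T$ on $\{1,\ldots,N\}$ whose edges $\{i\leq j\}$ form a shifted Young diagram. We identify it with the strict partition $\lambda$ whose $i$th part counts the edges $\{i,j\}$ with $j\geq i$. A simple threshold graph becomes one with loops when we add loops at $1,\ldots,\ell(\lambda)$, and optionally at $\ell(\lambda)+1$. In both settings, $r_i$ denotes the degree of $i$ in the graph with loops, so $i\sim j$ there exactly when $j\leq r_i$.

Deleting a vertex of degree $d$ from a threshold graph leaves a threshold graph $\lambda$. Conversely, a vertex of degree $d$ can be \define{inserted} in $\lambda$, and the result is
\[
 \psi_d\lambda=\begin{cases}\lambda+(1^d)&\text{if } d\leq\ell(\lambda),\\
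 (\lambda_1+1,\ldots,\lambda_{i-1}+1,\,d-i+1,\,\lambda_i,\lambda_{i+1},\ldots)&\text{if } d>\ell(\lambda),\end{cases}
\]
where $i$ is least with $d-i+1>\lambda_i$. In the second case the number of parts goes up by one, and in the symplectic setting this is the case in which the new vertex has a loop. On the degree sequence of a simple threshold graph, $\psi_d$ adds $1$ to the first $d$ terms and inserts a term $d$. So $\psi_d$ is injective, and it preserves the lexicographic order of degree sequences.

Let $L$ be the vector space with basis the $N$ vertices of a graph $G$. Write $\lin G\subseteq\sS(L)$ for the span of the edges, and $\bar G$ for the complementary graph.

\begin{definition}
A threshold graph $T$ on $N$ vertices is a \define{shape} of $G$ if $g\lin G\oplus\lin{\bar T}=\sS(L)$ for some, hence for general, $g\in GL(L)$. The set of shapes is $\Sh(G)$.
\end{definition}

A threshold graph is a shape of itself. Taking annihilators shows that $T\in\Sh(G)$ if and only if $\bar T\in\Sh(\bar G)$. In a simple graph, {\em compressing $x$ into $y$} replaces $xu$ by $yu$ for each $u\neq y$ which is adjacent to $x$ but not to $y$. This is the limit of the linear maps $x\mapsto x+ty$ as $t\to\infty$, so every shape of the compressed graph is a shape of $G$.

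\begin{lemma}\label{l.block}
Identify the vertices of $G$ and $T$. Let $R$ be a set of vertices, $\Pi\subseteq L$ its span, and $\sP\subseteq GL(L)$ the stabilizer of $\Pi$. Write $G_R$ and $T_R$ for the sets of edges meeting $R$. Suppose that $T-R$ is a shape of $G-R$, and that $\lin{T_R}$ is in the closure of the $\sP$-orbit of $\lin{G_R}$. Then $g\lin G\oplus\lin{\bar T}=\sS(L)$ for general $g\in\sP$.

For $R=\{x\}$, the second hypothesis holds if $x$ has the same degree in $G$ and $T$, unless it has a loop in $G$ but not in $T$.
\end{lemma}

\begin{proof}
It suffices for the two spaces to induce complementary subspaces of $\Pi\cdot L$ and of the quotient $\sS(L/\Pi)$. These are open conditions on the irreducible group $\sP$, and the two hypotheses say that they are nonempty. For the last statement, $\sP$ permutes the vertices other than $x$, and the limit of $u\mapsto u+tx$ turns an edge $xu$ into a missing loop at $x$.
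\end{proof}

In particular, if $G$ is simple and $x$ has degree $d$, then
\begin{equation}\label{e.insert}
 \psi_d\Sh(G-x)\subseteq\Sh(G).
\end{equation}
So $\Sh(G)$ is nonempty, and its size can only drop on passing to an induced subgraph. For example, let $w=\bar3\;2\;\bar1$. Then $\Gamma^\tB_w$ consists of a triangle on $0,1,3$, the edges $\{1,2\}$ and $\{3,\bar2\}$, and two isolated vertices. Inserting $2$ and $\bar2$ after the triangle gives the shape $(4,1)$, and compressing one into the other gives $(3,2)$. Indeed, $H^\tB_w=P_{41}+P_{32}$.

Two vertices $x,y$ of a simple graph \define{cross} if there are {\em witnesses} $u,u'\notin\{x,y\}$, with $u$ adjacent to $x$ but not to $y$, and $u'$ adjacent to $y$ but not to $x$.

\begin{lemma}\label{l.onebox}
Suppose $x$ and $y$ cross in $G$, and have $q$ and $p$ neighbors in $G-x-y$, respectively, with $p\geq q$. Let $\epsilon=1$ if $x\sim y$, and $\epsilon=0$ otherwise. Then
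$\psi_{q+\epsilon-1}\psi_{p+1}\Sh(G-x-y)\subseteq\Sh(G)$.
\end{lemma}

\begin{proof}
Take $\lambda\in\Sh(G-x-y)$. Form $T=\psi_{q+\epsilon-1}\psi_{p+1}\lambda$ by inserting $y$ and then $x$, and let $\epsilon'$ record whether they are adjacent in $T$. If $\epsilon=1$ and $\epsilon'=0$, then also $T=\psi_{p+1}\psi_q\lambda$, and \eqref{e.insert} applies twice.

Otherwise, use Lemma~\ref{l.block} with $R=\{x,y\}$, applying compressions only to the edges of $G_R$. Compress witnesses $u$ into witnesses $u'$ until just one $u$ remains, which is possible since $p\geq q$. Next compress $x$ into $y$. If $\epsilon'>\epsilon$, also compress a neighbor of $x$ into $y$. All these are limits of elements of $\sP$, and up to a permutation of the vertices outside $R$, the result is $T_R$.
\end{proof}

\begin{lemma}\label{l.bounds}
Let $T$ be a shape of $G$.
\begin{enumerate}
\item If $G$ contains all possible edges between two sets of sizes $a$ and $b$, then $r_a\geq b$.
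\item If $G$ has no edges between two sets of sizes $N+1-a$ and $N-b$, then $r_a\leq b$.
\end{enumerate}
The sets may overlap. In the orthogonal setting, assume $a\neq b$ in {\rm(1)} and $a\neq b+1$ in {\rm(2)}.
\end{lemma}

\begin{proof}
If $r_a<b$, then $T$ has no edges between $\{a,\ldots,N\}$ and $\{b,\ldots,N\}$. The spans of these sets meet the $g$-translates of the spans of the two given sets in nonzero vectors $\xi$ and $\eta$. For general $g$, these are not parallel if $a\neq b$. So $\xi\eta$ is a nonzero element of $g\lin G\cap\lin{\bar T}$, a contradiction. Part (2) is part (1) for the complements.
\end{proof}

It follows that if a simple graph has a clique $K$ and an independent set $S$, then each of its shapes satisfies
\begin{equation}\label{e.parts}
 |K|-1\leq\ell(\lambda)\leq N-|S| .
\end{equation}

\section{Graph Schubert varieties}\label{s.varieties}

Fix a type, and let $V$ have a basis $e_i$ indexed by the $N$ vertices of $\Gamma_w$. Give it a nondegenerate form pairing $e_i$ with $e_{\bar\imath}$, skew in type C and symmetric otherwise, and let $\sG$ be $Sp(V)$ or $SO(V)$. The flags
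\[
 E_p=\lin{e_i : i\geq p},\qquad F_q=\lin{e_i : w(i)\leq\bar q}
\]
determine Borel subgroups $\sB_E,\sB_F\subseteq\sG$. Let $\V=V\oplus V^-$, where the minus sign negates the form. The diagonal $L_0\subseteq\V$ has the basis $l_i=(e_i,e_i)$. Let $\X$ be the component containing $L_0$ of the variety of maximal isotropic subspaces of $\V$. We define $O\subseteq\X$ to be the orbit of $L_0$ under $\sB_E\times\sB_F$, and $Y_w$ to be its closure.

Put $I_{p,q}=E_p\oplus F_q$, so $I_{p,q}^\perp=I_{1-p,1-q}$, and let $r_L(p,q)=\dim(L\cap I_{p,q})$. The points of $O$ are the graphs $L$ of elements of $\sG$ for which $r_L$ equals the rank function
\[
 r_w(p,q)=\#\{i\geq p \mid w(i)\leq\bar q\}.
\]

The tangent space to $\X$ at $L$ consists of the symmetric (or alternating) forms $M$ on $L$, so the cotangent space is $\sS(L)$. At $L_0$, the tangent space is the Lie algebra $\mathfrak g$. Here $\mathfrak b_E$ is cut out by $M(l_i,l_j)=0$ for $i+j>0$, and $\mathfrak b_F$ by $M(l_i,l_j)=0$ for $w(i)+w(j)<0$. Therefore {\em the conormal space to $O$ at $L_0$ is $\lin{\Gamma_w}$}.

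A complete isotropic flag $\Phi_\bullet$ in $\V$ decomposes $\X$ into Schubert cells, according to the indices $j_1>\cdots>j_N$ at which $\dim(L\cap\Phi_j)$ jumps. The rule $j_i+j_{i'}>2N+1$ defines a threshold graph $T$ with loops, and
\begin{equation}\label{e.jump}
 j_i=N+1-i+r_i,\qquad \dim(L\cap\Phi_{j_i})=N+1-i .
\end{equation}
In the orthogonal setting we erase the loops; either way of restoring them occurs for a suitable flag. Write $Z_T^\circ$ for the cell and $Z_T$ for its closure. In a basis of $L\in Z_T^\circ$ adapted to the flag, the conormal space to the cell is $\lin{\bar T}$.

\begin{proposition}\label{p.class}
Let $T$ be the threshold graph of $\lambda$. A general translate of $Z_T$ meets $Y_w$ in $c_{w,\lambda}$ points, all of which are transverse intersections of $O$ with the open cell. In particular, $[Y_w]$ is a sum of $\nu(w)$ Schubert classes, and $c_{w,\lambda}>0$ if and only if $\lambda\in\Sh(\Gamma_w)$.
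\end{proposition}

\begin{proof}
In type D we may assume $s(w)$ is even, since $w$ and $s_0w$ give the same $\sB_F$. Let $\W=V^-\oplus\V$, and let $\Delta$ be the diagonal in its first two summands $V^-\oplus V$. For $L\in\X$, compare the partial isotropic flags $E_\bullet\oplus L$ and $\Delta\oplus F_\bullet$. We have
\[
 (E_p\oplus L)\cap(\Delta\oplus F_q)\cong L\cap I_{p,q}.
\]
The first flag defines a map $f$ from $\X$ to a partial flag variety of $\W$. Let $\sP$ be the stabilizer of the second. Under $\mathfrak g(\W)\cong\sS(\W)$, the Lie algebra of $\sP$ contains $\Delta\cdot\W$. Since $\W=\Delta\oplus\V$, we have $\Delta\cdot\W+\sS(\V)=\sS(\W)$, so $f$ is transverse to every $\sP$-orbit.

Regard $w$ as an element of $W_{n+N}$. Its Schubert variety $\Omega_w$ is the closure of a $\sP$-orbit. The preimage of this orbit consists of those $L$ which meet $V\oplus0$ trivially, so are graphs, and have $r_L=r_w$. This is $O$, and transversality gives
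\begin{equation}\label{e.pullback}
 Y_w=f^{-1}\Omega_w,\qquad [Y_w]=f^*[\Omega_w].
\end{equation}

By \cite{bh}, $[\Omega_w]$ is represented by $\sum H_u\,\mathfrak S_v(x)$, summed over reduced factorizations $w=uv$ with $v\in S_n$. Here $Q_r$ maps to $c_r$ of the dual of the maximal isotropic bundle, and $x_1,\ldots,x_n$ map, up to sign, to the first Chern classes of the $n$ steps of the flag nearest the middle. These steps pull back to trivial bundles, so $[Y_w]$ is the image of $H_w$ under $Q_r\mapsto c_r(L^\vee)$. By \cite{pragacz}, this map takes $Q_\lambda$ in the symplectic setting, and $P_\lambda$ in the orthogonal one, to the Schubert class dual to $[Z_T]$. No term is lost: $H_w$ has degree less than $N$ in each variable, so $\lambda_1<N$ for all its terms.

The first claim now follows from Kleiman's theorem \cite{kleiman}. For the last, $O$ is homogeneous and the stabilizer of $L_0$ acts on it through all of $GL(L_0)$. So some translate of $Z_T^\circ$ meets $O$ transversally at a point exactly when $T\in\Sh(\Gamma_w)$, and such a point persists under small translations.
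\end{proof}

\section{Deleting an entry}\label{s.delete}

For a set $R$ of vertices, let $\Pi_R$ be the span of the $l_x$ with $x\in R$. Then $\X_R=\{L\in\X\mid L\supseteq\Pi_R\}$ is the analogue of $\X$ for $\Pi_R^\perp/\Pi_R$. Let $\sG_R\subseteq\sG$ be the subgroup fixing $e_x$ for all $x\in R$, and let $O_R\subseteq\X_R$ be the orbit of $L_0$ under $(\sB_E\cap\sG_R)\times(\sB_F\cap\sG_R)$.

The Lie algebras $\mathfrak g_R$, $\mathfrak b_E$, and $\mathfrak b_F$ are all defined by the vanishing of some of the coordinates $M(l_i,l_j)$. So the tangent space to $O_R$ is $(\mathfrak b_E+\mathfrak b_F)\cap\mathfrak g_R$. This shows that $O_R$ is open in $Y_R:=Y_w\cap\X_R$, and that its conormal space in $\X_R$ is $\lin{\Gamma_w-R}$. If $R=\{z,\bar z\}$, and $v$ is obtained from $w$ by deleting $w(z)$, then $O_R$ is the open orbit of $Y_v$.

Take a vertex $x\notin R$, and a threshold graph $T$ with the same number of vertices and edges as $\Gamma_w-R$. Suppose the $i$th vertex of $T$ has the same degree as $x$ has in $\Gamma_w-R$. Put $l=\lin{l_x}$, and choose the flag $\Phi_\bullet$ in $\Pi_R^\perp/\Pi_R$ so that $l$ is contained in $\Phi_{j_i}$ but not in $\Phi_{j_i-1}$. For $L\supseteq l$, the jumps of $L$ are then those of $L/l$ together with $j_i$. Hence
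\[
 Z_T\cap\X_{R\cup x}=Z_{T-i},
\]
and similarly for the open cells. Let $\sP$ be the stabilizer of $l$ in the connected isometry group of $\Pi_R^\perp/\Pi_R$. It has two orbits on $\X_R$, namely $\X_{R\cup x}$ and its complement.

\begin{lemma}\label{l.transverse}
In the symplectic setting, exclude the case where $x$ is looped and $i$ is not. For general $h\in\sP$, the varieties $O_R$ and $hZ_T^\circ$ are transverse in $\X_R$ at every point of $O_{R\cup x}\cap hZ^\circ_{T-i}$.
\end{lemma}

\begin{proof}
By Kleiman's theorem, we may assume $T-i$ is a shape of $\Gamma_w-R-x$, since otherwise the intersection is empty. The variety
\[
 \Sigma=\{(h,L)\mid h\in\sP,\ L\in O_{R\cup x}\cap hZ_{T-i}^\circ\}
\]
has pure dimension $\dim\sP$. Consider a point $(h,L)$ of it. The group which is transitive on $O_{R\cup x}$ fixes $l_x$ and preserves $O_R$. So $L$ has a basis containing $l_x$ in which the conormal space to $O_R$ is $\lin{\Gamma_w-R}$. It has another, with $l_x$ as $i$th vector, in which the conormal space to $hZ_T^\circ$ is $\lin{\bar T}$.

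The stabilizer of $L$ in $\sP$ is connected, and maps onto the stabilizer of $l$ in $GL(L)$. For general $g$ in it, Lemma~\ref{l.block} shows that transversality holds at $(gh,L)$. Transversality therefore holds on a dense open subset of $\Sigma$, and the complement of this subset cannot dominate $\sP$.
\end{proof}

\begin{theorem}\label{t.monotone}
Let $v$ be obtained from $w$ by deleting the entry in position $z$, and let $d$ and $d'$ be the degrees in $\Gamma_w$ of the vertices $z$ and $\bar z$, in either order. Then
\[
 c_{v,\lambda}\leq c_{w,\,\psi_d\psi_{d'}\lambda}
\]
for all $\lambda$. Consequently $\nu(v)\leq\nu(w)$ for every pattern $v$ in $w$.
\end{theorem}

\begin{proof}
Appending fixed points changes nothing, so we may assume $n\geq3$. Transverse intersection points persist under small translations. By Lemma~\ref{l.transverse}, a general translate of $Z_T^\circ$ thus meets $O_R$ in at least as many points as a general translate of $Z_{T-i}^\circ$ meets $O_{R\cup x}$. Applying this twice, with Proposition~\ref{p.class}, proves the inequality in types B and D.

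It also proves it in type C, unless one of $z,\bar z$ is looped and its insertion does not increase the number of parts. In that case $s(w)=s(v)+1$, and $\mu=\psi_d\psi_{d'}\lambda$ has $\ell(\mu)\leq\ell(\lambda)+1$. The degrees are the same in types B and C, so \eqref{e.BC} gives
\[
 c^\tC_{w,\mu}=2^{s(w)-\ell(\mu)}c^\tB_{w,\mu}\geq2^{s(v)-\ell(\lambda)}c^\tB_{v,\lambda}=c^\tC_{v,\lambda}.
\]
The last assertion follows because each $\psi_d$ is injective.
\end{proof}

For instance, deleting the first entry of $w=4\;1\;3\;2$ gives $v=1\;3\;2$, with $\{d,d'\}=\{0,3\}$ and $\psi_3(1)=(3,1)$. Here $H^\tD_v=2P_1$ and $H^\tD_w=2P_{31}+P_4$.

\section{Redundant vertices}\label{s.redundant}

We now find entries whose deletion leaves $\nu$ unchanged. In all types, the conditions will refer to the graph $\Gamma$ with loops. In type D, we multiply by $s_0$ as needed and assume from now on that
\begin{equation}\label{e.normal}
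 w(1)<0\quad\text{and}\quad w^{-1}(1)<0 .
\end{equation}

Let $\Gamma(x)$ be the set of neighbors of $x$, which contains $x$ if $x$ is looped. Two vertices are {\em twins} if they have the same neighborhood, and {\em incomparable} if neither neighborhood contains the other. Let $\tw(x)$ count the twins of $x$, including $x$, and let $\inc(x)$ count the vertices incomparable with $x$. Put
\[
 A(x)=\{y\mid\Gamma(y)\supseteq\Gamma(x)\},\qquad
 \kappa(x)=\#\{y\mid\Gamma(y)\not\subseteq\Gamma(x)\},
\]
so that $|A(x)|-\kappa(x)=\tw(x)-\inc(x)$. If $x$ is looped, then $A(x)\subseteq\Gamma(x)$. If it is not, then $|\Gamma(x)|\leq\kappa(x)$.

\begin{definition}
A vertex $x$ is \define{redundant} if $\inc(x)=0$ or $\tw(x)\geq\inc(x)+3$. In type D, we exclude those $x$ with $\tw(x)\leq2$ and $|A(x)|-|\Gamma(x)|\in\{0,1,2\}$.

A \define{core} is a pair $(U,U')$ of vertex sets, with $|U|\geq|U'|>0$, such that the edges of $\Gamma^+$ are exactly all pairs between $U$ and $U'$, and every looped vertex is adjacent to all of $U\cup U'$.
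\end{definition}

The exclusion in type D affects at most six vertices. Indeed, the vertices with $\inc(x)=0$ have nested neighborhoods, and $|A(x)|-|\Gamma(x)|$ is strictly monotone on their twin classes.

Type D needs one more precaution. The {\em rectangle} $(p,q)$ consists of the entries $w(i)$ with $0<i<p$ and $|w(i)|<q$. A position $z>0$ is {\em unsafe} if $z=1$, or $|w(z)|=1$, or if $w(z)$ is the only entry in some rectangle $(p,q)$ and there are positive entries $w(i)$ and $w(j)$ with $z<i<p$ and $|w(z)|<w(j)<q$. In the last case, $\bar\imath\sim j$ is an edge of $\Gamma^+$. For two such positions $z<z'$ we have $i<z'<i'$ and $w(j')<|w(z)|<w(j)$, so the edges are disjoint. {\em The number of unsafe positions is therefore at most two more than the size of a largest matching in $\Gamma^+$.}

\begin{lemma}\label{l.section}
Let $v$ be obtained by deleting $w(z)$, and in type D assume $z$ is safe. Then $Y_{\{z,\bar z\}}=Y_v$.
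\end{lemma}

\begin{proof}
A point of $\X_{\{z,\bar z\}}$ has the form $L=L'\oplus\lin{l_z,l_{\bar z}}$, where $L'$ lies in the sum of the remaining coordinate spaces. Keeping the numbering of positions and values from $w$, we have $\delta:=r_L-r_w=r_{L'}-r_v$. We must show that $L\in Y_w$ implies $L'\in Y_v$.

By \eqref{e.pullback}, $L\in Y_w$ if and only if $u\geq w$ in Bruhat order, where $u\in W_{n+N}$ is the relative position of the two flags used there. Its rank function extends $r_L$, and outside that range $r_w$ is as small as possible. In types B and C, the condition is thus $\delta\geq0$ \cite[Theorem~8.1.8]{bb}, and we are done.

In type D, say that $(p,q)$ is {\em tight} if $p,q\geq2$, $\delta(p,q)=0$, and the rectangle $(p,q)$ is empty for both $u$ and $w$. By \cite[Theorem~8.2.8]{bb}, applied to whichever of $w$ and $s_0w$ has an even number of negative entries, $L\in Y_w$ if and only if $\delta\geq0$ and $\delta(1,q)$ is even for each tight $(p,q)$. The inequality $\delta\geq0$ holds on $Y_w$ for both choices of the middle space $F_1$, by semicontinuity, and the parity condition does not involve this choice.

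So let $(p,q)$ be tight for $L'$ and $v$. If the rectangle does not contain $w(z)$, it is tight for $L$ and $w$. If it does, safety leaves two cases. In the first, all entries in positions $z<i<p$ are negative. Then $r_w(z,q)-r_w(p,q)=p-z-1$, and the same difference for $L$ is at most this large. Hence $(z,q)$ is tight for $L$ and $w$, and $\delta(1,q)$ is even. In the second case, with $q'=|w(z)|$, all entries of absolute value strictly between $q'$ and $q$ are negative, and in the same way $(p,q')$ is tight. Since $u$ and $w$ agree in the rectangle $(p,q)$, we have $\delta(1,q')-\delta(1,q)=\delta(p,q')-\delta(p,q)=0$. Again $\delta(1,q)$ is even.
\end{proof}

\begin{lemma}\label{l.force}
Let $l$ be an isotropic line in a space of dimension $2N$, with stabilizer $\sP$. Let $I$ be a subspace of dimension $N+a-b$ containing $l$, and let $\Phi$ be a member of an isotropic flag, of dimension $N+1-a+b$, containing $l$. In the orthogonal setting, assume $a-b\notin\{0,1\}$. For general $h\in\sP$, every maximal isotropic subspace $L$ with
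\[
 \dim(L\cap I)\geq a\quad\text{and}\quad\dim(L\cap h\Phi)\geq N+1-a
\]
contains $l$.
\end{lemma}

\begin{proof}
In the open $\sP$-orbit where $L\not\supseteq l$, stratify the loci defined by $I$ and $\Phi$ into smooth pieces on which these intersection dimensions are constant. Their conormal spaces contain $(L\cap I)(L\cap I^\perp)$ and $(L\cap\Phi)(L\cap\Phi^\perp)$, respectively. By Kleiman's theorem, the pieces are transverse after a general translation by $h$.

Suppose they meet at $L$. There is a nonzero $\xi\in L\cap I\cap h\Phi$. The spaces $L\cap I^\perp$ and $L\cap h\Phi^\perp$ have dimensions at least $b$ and $N-b$, and both lie in the hyperplane $L\cap l^\perp$. So they share a nonzero vector $\eta$. The product $\xi\eta$ lies in both conormal spaces, and hence is zero.

This can only happen in the orthogonal setting, with $\xi$ parallel to $\eta$. Then $\xi$ lies in the isotropic subspaces $I\cap I^\perp$ and $h(\Phi\cap\Phi^\perp)$ of $l^\perp$. Their dimensions are at most $N-|a-b|$ and $N-|a-b-1|$, one of which is at most $N-2$. Their images in $l^\perp/l$ are therefore not both maximal, and meet trivially for general $h$. So $\xi\in l$, contradicting $L\not\supseteq l$.
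\end{proof}

\begin{proposition}\label{p.equal}
Let $v$ be obtained by deleting $w(z)$. Suppose that $z$ and $\bar z$ are redundant, and in type D that $z$ is safe. Then $\nu(v)=\nu(w)$. In type C, the same holds if one of the two vertices is redundant and the other lies in the side $U$ of a core.
\end{proposition}

\begin{proof}
We first treat types C and D. Two redundant vertices $x,y$ are comparable, since otherwise $\tw(x)>\inc(x)\geq\tw(y)>\inc(y)\geq\tw(x)$. If one of $z,\bar z$ lies in $U$, the other is unlooped and outside $U\cup U'$, so its neighborhood is strictly smaller. In either case we may write $\{z,\bar z\}=\{x,x^*\}$ with $\Gamma(x)\subseteq\Gamma(x^*)$ and $x$ redundant. As $x\not\sim x^*$, the vertex $x$ is unlooped.

Put $A=A(x)$ and $B=\Gamma(x)$. Choosing $1-p=\min B$ and $q-1=\max w(B)$, or $p=q=\bar n$ if $B$ is empty, we get a space $I=I_{p,q}$ such that $L_0\cap I$ and $L_0\cap I^\perp$ are spanned by the $l_y$ with $y\in A$ and $y\in B$, respectively. Define $A^*$, $B^*$, and $I^*$ in the same way for $x^*$, with one exception. In type D, if $|A(x^*)|=|\Gamma(x^*)|$, then $x^*$ is looped, $\tw(x^*)\geq3$, and both sets consist of all the looped vertices. We then take $I^*=I_{2,1}$. By \eqref{e.normal}, this removes the vertex $1$ from $A^*$ and leaves $B^*$ unchanged.

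Set $a=|A|$, $b=|B|$, $a^*=|A^*\setminus\{x\}|$, and $b^*=|B^*|$. Every neighbor of $x^*$ is counted by $\kappa(x)$, so
\[
 b\leq b^*\leq\kappa(x)<a\quad\text{and}\quad a^*<a .
\]
We also have $\kappa(x^*)<a^*$, except in the {\em balanced} case where $x^*\in U$ and $|U|=|U'|$. (If $x\in A^*$, the two vertices are twins, so $\tw-\inc\geq2$.) In type D, the definition of redundancy ensures that $a-b$ and $a^*-b^*$ are not $0$ or $1$.

\smallskip
{\em The shapes.} Let $T$ be a shape of $\Gamma_w$. We claim that
\begin{equation}\label{e.pinned}
 r_a=b\quad\text{and}\quad r_{a^*}=b^*.
\end{equation}
Every vertex of $A$ is adjacent to every vertex of $B$, so $r_a\geq b$ by Lemma~\ref{l.bounds}. No edge joins the $N-\kappa(x)$ vertices $y$ with $\Gamma(y)\subseteq B$ to the complement of $B$, so $r_a\leq b$. The same reasoning applies to $x^*$, except for the upper bound in the balanced case.

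In that case $a^*=b^*$. Let $S$ be the set of unlooped vertices outside the core. Then $U\cup S$ and $U'\cup S$ are independent sets of size $N-a^*$. Let $J$ be a general translate of the span of the first $a^*+1$ vertices of $T$. It meets the spans of these two sets in distinct lines $\lin\xi$ and $\lin{\xi'}$, and $\xi^2,\xi'^2\in\lin{\bar\Gamma}$. If $r_{a^*}>a^*$, the corresponding translate of $\lin T$ contains a hyperplane in $\mathrm{Sym}^2J$, and so meets $\lin{\bar\Gamma}$ nontrivially. This is impossible, which proves \eqref{e.pinned}.

By \eqref{e.pinned}, the vertices $a$ and $a^*$ of $T$ are distinct and nonadjacent, and $a$ is unlooped. The vertex $a^*$ is looped if and only if $x^*$ is, except that it is looped in the balanced case. So these two vertices have the same degrees as $x$ and $x^*$, and the case excluded in Lemma~\ref{l.transverse} does not arise. Let $\mu$ and $\lambda$ be the partitions of $T$ and $T-a-a^*$. We will show that $c_{w,\mu}=c_{v,\lambda}$.

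\smallskip
{\em The intersections.} Consider the pairs
\[
 (R,T')=(\{x,x^*\},\,T-a-a^*),\quad(\{x\},\,T-a),\quad(\emptyset,\,T).
\]
We prove for each in turn that a general translate of $Z_{T'}$ meets $Y_R$ in exactly $c_{v,\lambda}$ points, all transverse intersections of $O_R$ with the open cell. For the first pair, this is Lemma~\ref{l.section} with Proposition~\ref{p.class}.

On $Y_w$ we have $\dim(L\cap I)\geq a$, where $l_x\in I$ and $\dim I=N+a-b$. Similarly, let $I_1$ be the image of $I^*\cap l_x^\perp$ in $l_x^\perp/\lin{l_x}$. It contains $l_{x^*}$. Since $x\notin B^*$, it has dimension $(N-1)+a^*-b^*$, and each point of $Y_{\{x\}}$ meets it in dimension at least $a^*$. By \eqref{e.jump} and \eqref{e.pinned}, Lemma~\ref{l.force} therefore applies at each of the two steps, with the flag chosen as in \S\ref{s.delete}. It shows that, for general $h\in\sP$, all of $Y_R\cap hZ_{T'}$ lies in the smaller Grassmannian of the preceding pair. This intersection thus consists of the $c_{v,\lambda}$ points already found, and they are transverse by Lemma~\ref{l.transverse}. Since $O_R$ is open in $Y_R$, and the family of intersections with all translates is proper, the same description holds for a general translate.

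So $c_{w,\mu}=c_{v,\lambda}$. Distinct shapes $\mu$ give distinct $\lambda$, whence $\nu(w)\leq\nu(v)$, and Theorem~\ref{t.monotone} gives equality.

Finally, outside the balanced case the loops match, so $\ell(\mu)-s(w)=\ell(\lambda)-s(v)$. The result in type B follows from that in type C by \eqref{e.BC}.
\end{proof}

\section{Graphs with few shapes}\label{s.few}

Fix $k\geq1$. Call a simple graph \define{tame} if each induced subgraph with at most $\gamma k$ vertices has at most $k$ shapes. The complement of a tame graph is tame. Every argument below applies tameness to a subgraph with $O(k)$ vertices, where the implied constant is absolute and does not depend on $\gamma$. We take $\gamma$ larger than all these constants.

We will count shapes using the following observation.

\begin{lemma}\label{l.chain}
Suppose several compositions of maps $\psi_d$ send $\Sh(G')$ into $\Sh(G'')$, and take $r$ distinct values at some $\lambda\in\Sh(G')$. Then $|\Sh(G'')|\geq|\Sh(G')|+r-1$.
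\end{lemma}

\begin{proof}
The maps are strictly increasing for lexicographic order. Apply the one with the smallest value at $\lambda$ to the shapes below $\lambda$, and the one with the largest value to the shapes above $\lambda$. The results are distinct from each other and from the $r$ values at $\lambda$.
\end{proof}

\begin{lemma}\label{l.pairs}
Suppose an independent set in a tame graph contains $r=O(k)$ disjoint crossing pairs. Choose witnesses for them, start from any shape of the graph on these witnesses, and insert the pairs one after another using \eqref{e.insert}. Then at least $r-k$ of the insertions increase the number of parts.

In particular, suppose the vertex set is the disjoint union of a clique $K$, an independent set $S$, and a set $X$ of size $O(k)$. Then each of $S$ and $K$ contains at most $k+|X|+1$ disjoint crossing pairs.
\end{lemma}

\begin{proof}
Suppose a pair, with degrees $p\geq q$ into the current graph, is inserted in $\lambda$ without increasing the number of parts. The result is $\lambda+(1^p)+(1^q)$. Compressing one member of the pair into the other changes the degrees to $p'>p$ and $q'<q$. Now $\psi_{p'}\psi_{q'}\lambda$ either has more parts or equals $\lambda+(1^{p'})+(1^{q'})$, so it is a different shape. By Lemma~\ref{l.chain}, the number of shapes increases at this step, and that can happen fewer than $k$ times.

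For pairs in $S$, all vertices of $K$ that are used are present from the start. By \eqref{e.parts}, the number of parts increases at most $|X|+1$ times. For $K$, take complements.
\end{proof}

From now on, put $m=2k+10$.

\begin{lemma}\label{l.core}
Suppose a tame graph contains an induced complete bipartite graph $K_{m,m}$. Then its vertex set is a disjoint union $U\sqcup U'\sqcup K\sqcup S$, with $U$ and $U'$ containing the two sides, such that $U\cup S$ and $U'\cup S$ are independent, all of $U$ is joined to all of $U'$, and each vertex of $K$ is joined to all other vertices of $K\cup U\cup U'$.
\end{lemma}

\begin{proof}
Let $U_0,U_0'$ induce a $K_{h,h}$, with $h\geq k+5$. Say that a vertex has type $K$, $U$, $U'$, or $S$ if its neighbors in $U_0\cup U_0'$ form the whole set, $U_0'$, $U_0$, or the empty set, respectively. We claim that any two further vertices $p,q$ which have types obey the stated rules. Up to exchanging the sides, there are four possible violations.

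(1) {\em An edge between $p$ of type $S$ and $q$ of type $S$ or $U$.} Write $U_0=\{z_i\}$ and $U_0'=\{x_i\}$, and compress $x_i$ into $z_i$ for $i=h,\ldots,1$. The $z_i$ now form a clique, the $x_i$ are independent, and $x_i\sim z_j$ exactly when $i\leq j$. The vertex $q$ is joined to none of the $x_i$, and to all or none of the $z_i$. For $1\leq j<h$, compress $q$ into $z_j$, and then $p$ into $x_{j+1}$. The only effect is to replace the edge $pq$ by $x_{j+1}z_j$. This gives $h-1$ different threshold graphs, so there are at least $h-1$ shapes.

(2) {\em A missing edge between types $K$ and $K$, or $K$ and $U$.} Make the same initial compressions, delete $x_1$ and $z_h$, and take complements. This is the compressed configuration of (1), with $h-1$ in place of $h$.

(3) {\em An edge between $p$ and $q$, both of type $U$.} Compress $p$ into a vertex of $U_0'$, then delete that vertex and one from $U_0$. Now $p$ has type $S$, and we are in case (1).

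(4) {\em A missing edge between $p$ of type $U$ and $q$ of type $U'$.} Compress a vertex of $U_0'$ into $p$, then delete that vertex and one from $U_0$. Now $p$ has type $K$, and we are in case (2).

Each case gives at least $h-3>k$ shapes, proving the claim.

It remains to see that every vertex $q$ has a type with respect to the given $K_{m,m}$. Suppose $q$ has both a neighbor and a non-neighbor in one side. Pass to halves of the two sides with respect to which $q$ has a type. In the side in question, choose a vertex $p$ whose adjacency to $q$ is opposite to that of the chosen half. Then $p$ and $q$ violate the rules.
\end{proof}

\begin{lemma}\label{l.matching}
In a tame bipartite graph with no $K_{m,m}$, every matching has $O(k)$ edges.
\end{lemma}

\begin{proof}
We claim the first side does not contain $r=k+2m+2$ disjoint crossing pairs. If it does, restrict to these pairs and their witnesses, and insert the pairs into the empty shape. By Lemma~\ref{l.pairs}, the number of parts increases at least $2m+2$ times. The $j$th increase requires degree at least $j$, so at least $m+2$ vertices of the first side have degree at least $m$.

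Compress within the second side until the neighborhoods of the first side are nested. This preserves the degrees on the first side and produces a $K_{m,m}$. By Lemma~\ref{l.core}, all the nonzero degrees on the first side are equal. The same argument applies if we begin by compressing one member of a pair into the other. But that raises one degree and leaves the other pairs alone, which is a contradiction.

After deleting fewer than $2r$ vertices, therefore, the neighborhoods of the first side are nested. A matching with $2m$ edges in what remains would give a $K_{m,m}$.
\end{proof}

The next lemma is the source of the linear bound.

\begin{lemma}\label{l.main}
Let the vertex set of a tame graph be the disjoint union of a clique $K$, an independent set $S$, and a set $X$ of size $O(k)$. Suppose the vertices of $S$ have nested neighborhoods. Divide $S$ into classes $W$ with equal neighborhoods, and let $\cro(W)$ be the number of vertices of $X$ which cross the members of $W$. Then
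\[
 \sum_W\min(|W|,\cro(W))=O(k).
\]
\end{lemma}

\begin{proof}
Suppose the sum is at least $M$, where $M=O(k)$. Choose $M$ crossing pairs $(x,y)\in S\times X$, with the $x$'s distinct, and with different $y$'s for $x$'s in the same class. For each pair choose witnesses $u,u'$. For each class except the one with the smallest neighborhood, choose a {\em separator}: a vertex adjacent to it but not to the next smaller class. The separators are distinct. Discard the pairs with $x$ in the smallest class, and those in which $y$ is the separator for $x$. This loses at most $2|X|$ pairs.

Declare each vertex early or late at random. Keep a pair if $x$ and $y$ are late while $u$, $u'$, and the separator are early. This has probability at least $1/32$, so some choice keeps $M'\geq(M-2|X|)/32$ pairs.

Start with the graph on the witnesses and separators of the kept pairs, and a shape of it. For each $y$ in turn, we add $y$ together with its partners $x$. We keep track of one shape $\lambda$ of the current graph $G'$, updating it by insertions. By \eqref{e.parts}, $\ell(\lambda)$ increases at most $|X|+1$ times in all.

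Because the separators are present, the partners of $y$ have distinct degrees into $G'$. First insert them in decreasing order of degree, for as long as the degree is at least $\ell(\lambda)$. With at most one exception, each such insertion increases $\ell(\lambda)$. So over the whole process, at most $2|X|+1$ partners are used in this way.

Let $x_1,\ldots,x_r$ be the remaining partners, and let $G''=G'+y+x_1+\cdots+x_r$. Let $p$ and $q_j<\ell(\lambda)$ be the degrees of $y$ and $x_j$ into $G'$. The degrees $d_j\in\{q_j,q_j+1\}$ of the $x_j$ in $G''$ are distinct, and at most $\ell(\lambda)$. By Lemma~\ref{l.onebox} and \eqref{e.insert}, the following map sends $\Sh(G')$ into $\Sh(G'+y+x_j)$:
\[
 \begin{cases}
 \psi_{d_j-1}\psi_{p+1}&\text{if } p\geq q_j,\\
 \psi_{p+1}\psi_{q_j}&\text{if } p<q_j\text{ and }x_j\sim y,\\
 \psi_{p-1}\psi_{q_j+1}&\text{if } p<q_j\text{ and }x_j\not\sim y.
 \end{cases}
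\]
Following it by the $\psi_{d_i}$ with $i\neq j$, we get a map $\Psi_j\colon\Sh(G')\to\Sh(G'')$. Put $\tau=\sum_i(1^{d_i})$, and let $\varepsilon_i$ be the $i$th unit vector. Then
\[
 \Psi_j\lambda=\psi_{p+1}\lambda+\tau-\varepsilon_{d_j}
 \qquad\text{or}\qquad
 \Psi_j\lambda=\psi_{p-1}\lambda+\tau+\varepsilon_{d_j+1},
\]
the first formula holding in the first two cases, and the second in the last. So the $\Psi_j$ take at least $r/2$ distinct values at $\lambda$. By Lemma~\ref{l.chain}, the number of shapes grows by at least $r/2-1$.

Summing over the at most $|X|$ vertices $y$, tameness gives $M'\leq2k+4|X|+1$. Hence $M\leq64k+130|X|+32$.
\end{proof}

We return to a signed permutation $w$. Let $G$ be $\Gamma_w^\tB$ in types B and C, and $\Gamma_w^\tD$ in type D, where we assume \eqref{e.normal}. Comparability refers to $\Gamma$, and crossing refers to $G$.

\begin{proposition}\label{p.structure}
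Suppose $G$ is tame.
\begin{enumerate}
\item If $\Gamma^+$ contains no $K_{m,m}$, then its matchings have $O(k)$ edges, and all but $O(k)$ vertices of $\Gamma$ are redundant.
\item Otherwise, $w$ contains the pattern $\pi_m=[\,m+1\;\cdots\;2m\;\;1\;\cdots\;m\,]$. In types B and C, $\Gamma$ has a core, and all but $O(k)$ vertices outside the core are redundant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim is Lemma~\ref{l.matching}. Call the vertex $0$ a {\em marker} in types B and C; in type D, the markers are $1$ and $w^{-1}(\bar1)$. In $G$, each marker is adjacent to all looped vertices other than itself, and each unlooped vertex is nonadjacent to some marker.

\smallskip
{\em An exceptional set.} We build a set $X$ of size $O(k)$, always writing $K$ and $S$ for the sets of looped and unlooped vertices outside it. Begin with the markers and the endpoints of a maximal matching in $\Gamma^+$. Add each vertex which is the only neighbor in $\Gamma^+$ of one of these endpoints. Now $K$ is a clique and $S$ is independent. Within either set, incomparable vertices cross. By Lemma~\ref{l.pairs}, after adding $O(k)$ more vertices to $X$, the neighborhoods in $S$ are nested, and so are those in $K$.

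Vertices $x\in S$ and $y\in K$ are incomparable exactly when there is a $u\in\Gamma(x)\setminus\Gamma(y)$. The same $u$ still works if $\Gamma(x)$ grows or $\Gamma(y)$ shrinks. So $4m$ disjoint pairs of this kind give $2m$ vertices in each of $S$ and $K$ with a common $u$. By nestedness, we can choose $m$ from each so that either no edges or all edges join the two sets. Together with $u$, they induce the disjoint union of a clique $K_m$ and a star $K_{1,m}$, or the complement of this graph. Insert the clique, then $m-j$ leaves, then the center, and then the other $j$ leaves. For $1\leq j<m$ this gives a shape with first part $m+j$, so there are more than $k$ shapes. There are therefore fewer than $4m$ such disjoint pairs, and we add a maximal family of them to $X$. Now any two vertices outside $X$ are comparable.

\smallskip
{\em Incomparability and crossing.} Let $x\notin X$, and let $y\in X$ be incomparable with it. We claim that $y$ crosses $x$, unless $x\in S$ and $y$ is either a marker or the only unlooped neighbor of $x$. This is clear if both are looped, or if both are unlooped and nonadjacent. Suppose exactly one is looped. Then a vertex adjacent in $\Gamma$ to the unlooped one alone differs from $x$ and $y$, so it is a witness. A marker is the other witness, unless that marker is $y$ itself. Finally, suppose $xy$ is an edge of $\Gamma^+$. By the choice of $X$, the vertex $y$ has another neighbor in $\Gamma^+$, which is a witness. If $x$ also has another one, it is the second witness.

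Thus, for $x$ in a twin class $W$ of $S$ or $K$, we have $\inc(x)\leq\cro(W)+3$. Ignore the at most six vertices excluded in type D. If $x$ is not redundant, then $\inc(x)\geq1$ and $|W|\leq\inc(x)+2\leq\cro(W)+5$. When $\cro(W)\geq1$, this gives $|W|\leq6\min(|W|,\cro(W))$. These classes contain $O(k)$ vertices in total, by Lemma~\ref{l.main} applied to $G$ and $\bar G$.

When $\cro(W)=0$, we are in one of the exceptional cases of the claim. So $x\in S$ has at most one unlooped neighbor, and there is a marker $o$ which is not adjacent to some neighbor $u\neq o$ of $x$. Since $o$ does not cross $x$, all looped vertices other than $o$ are adjacent to $x$. The degree of $x$ is thus within $1$ of $s(w)$. This allows at most three classes, each of size at most five.

\smallskip
(2) Apply Lemma~\ref{l.core} to $G$. The vertices on each side of the $K_{m,m}$ have equal neighborhoods, so the corresponding positive entries of $w$ are increasing. This gives the pattern $\pi_m$.

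In types B and C, the vertex $0$ lies in the part $S$ of the lemma, so all looped vertices lie in $K$. Conversely, $K$ has no unlooped vertex, because $\Gamma^+$ is bipartite. So $U$ and $U'$, suitably ordered, form a core. Deleting the core changes neither $\tw$ nor $\inc$ for the other vertices, and leaves $\Gamma^+$ with no edges. The proof of (1) applies to what remains.
\end{proof}

\section{Pattern avoidance}\label{s.patterns}

Call $w$ {\em minimal} if it is not $k$-vexillary, but all its proper patterns are. By Theorem~\ref{t.monotone}, a signed permutation is $k$-vexillary exactly when it avoids the minimal ones. The following statement therefore completes the proof of the main theorem.

\begin{theorem}\label{t.finite}
In each type, every minimal signed permutation has size at most $\gamma k$, and some minimal signed permutation has size greater than $k/4$.
\end{theorem}

\begin{proof}
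We will use an immediate consequence of the definitions. If $u\in S_n$, then $H^\tB_u=H^\tC_u$. If each reduced word for $u$ contains $s_1$ exactly once, then $H_u^\tD=\frac12H^\tC_u$, and if $s_1$ does not occur, then $H^\tD_u=H^\tC_u$.

Suppose $w\in W_n$ is minimal and $n>\gamma k$. In type D we may assume \eqref{e.normal}, since changing the sign of the first entry, or of the entry $\pm1$, does not affect $\nu$ for $w$ or any of its patterns. A set of at most $\gamma k$ vertices misses both $z$ and $\bar z$ for some $z$, so it lies in the graph of a proper pattern. By Proposition~\ref{p.class} and \eqref{e.insert}, the graph $G$ is tame. (In type C, we use that $H^\tB$ and $H^\tC$ involve the same partitions.) By Proposition~\ref{p.equal} and minimality, no position $z$ satisfies the hypotheses of that proposition.

In case (1) of Proposition~\ref{p.structure}, only $O(k)$ positions are unsafe or have a vertex which is not redundant. Hence $n=O(k)$.

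In case (2), $w$ contains $\pi_m$ as a proper pattern. By Lemma~\ref{l.bounds}, every shape of $\Gamma^\tC_{\pi_m}$ has at least $m$ parts, so $\nu^\tB(\pi_m)\geq2^m$ by \eqref{e.BC}. Each reduced word for $\pi_m$ contains $s_1$ once, so $\nu^\tD(\pi_m)\geq2^{m-1}$. Both numbers exceed $k$, and the type must be C. Now for each position $z$, one of $z,\bar z$ either lies in $U'$, or is one of the $O(k)$ vertices outside the core which are not redundant. The vertices of the core belong to distinct positions, so $|U'|\leq n/2$. Again $n=O(k)$.

The implied constants do not depend on $\gamma$, so for large enough $\gamma$ we have a contradiction.

For the lower bound, let $w$ be the direct sum of two copies of $[\,h+1\;\;1\;\cdots\;h\,]$. Then $H_w^\tC=Q_h^2$. By the Pieri formula,
\[
 Q_aQ_b=Q_{(a,b)}+2\sum_{j=1}^bQ_{(a+j,\,b-j)}\qquad(a\geq b),
\]
where $Q_{(a,a)}=0$. So for $h>k$, the permutation $w$ is not $k$-vexillary in any type. A pattern $v$ in $w$ of size $r\geq1$ has $H^\tC_v=Q_aQ_b$ with $2b+1\leq r$. Thus $\nu^\tC(v)\leq r$ and $\nu^\tD(v)\leq\nu^\tB(v)\leq4r$. Any minimal pattern in $w$ therefore has size greater than $k/4$.
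\end{proof}

\begin{remark}
In type D one may prefer to use only signed permutations with an even number of negative entries. If such a $w$ contains a pattern with an odd number, we can enlarge that pattern by one more negative entry of $w$, and this does not decrease $\nu$. So the theorem also holds with even patterns only, of size at most $\gamma k+1$.
\end{remark}

Taking $k=\nu(w)-1$ shows that the whole expansion of a Stanley function is already present in a small pattern.

\begin{corollary}
In each type, every signed permutation $w$ contains a pattern $v$ of size at most $\gamma\,\nu(w)$ such that $H_w$ is obtained from $H_v$ by replacing each partition $\lambda$ with $\psi\lambda$, where $\psi$ is a fixed composition of the maps $\psi_d$.
\end{corollary}

\begin{proof}
By the main theorem, there is a pattern $v$ of this size with $\nu(v)=\nu(w)$. (When $\nu(w)=1$, any single entry will do.) All the inequalities of Theorem~\ref{t.monotone} are then equalities, and they account for every term of $H_w$.
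\end{proof}

\end{document}
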